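\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\jj}{\mathrm{j}^2}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
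\newtheorem{remark}[equation]{Remark}

\title{Detecting $v_2$-periodic families at the prime 3\\ with $e$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carrick and Davies' description of the Hurewicz image of $\jj$ at the prime $3$, with a three-cell complex and an $e$-invariant in place of synthetic spectra. All of their detection statements and nonzero products are recovered. So are their nondetection statements, except in an explicit set of stems $242,530,674,\dots$. There we prove that their assertion is equivalent to the nonsurvival of certain divided $\be$-elements. We do not decide this question, and we explain why the original argument does not decide it either.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article revisits the \emph{height $2$ connective image-of-$J$ spectrum} $\jj$ at the prime $3$, which above degree $21$ is the fibre of $\psi^2-1$ on $\tmf$. Carrick and Davies \cite[Th.A]{CD} describe the image of $\pi_*\Sph$ in $\pi_*\jj$, and deduce that many products of $v_2$-periodic elements are nonzero \cite[Th.B]{CD}.

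We prove their second theorem in full, and their first outside a set of stems $\EE$, using only long exact sequences and the ordinary Adams--Novikov spectral sequence (ANSS). \textbf{In the stems of $\EE$ we fall short of their statement.} They assert that the image there is zero. We obtain an exact criterion for an element to be detected, which shows that the original proof has a gap in these stems; see \S\ref{ssec:exceptional}.

\subsection*{Motivation}

The $2$-line of the ANSS was computed by Miller--Ravenel--Wilson \cite{MRW}. Periodic families on it were realised at the prime $3$ by Behrens--Pemmaraju \cite{BP} and Belmont--Shimomura \cite{BS}, and the latter also found the Hurewicz image of $\tmf$. The spectrum $\jj$ sees more than $\tmf$ does, for instance the families $\be_{2+9t}$ and $\be_{5+9t}$.

The proof in \cite{CD} builds a synthetic lift of $\jj$ and computes its spectral sequence. It detects $\be_2$ by a calculation in the synthetic quotients by $3$ and $v_1$, and reaches $\be_5$ through a Toda bracket relation in stem $108$. It then propagates these results using structured multiplications on $\jj/27$. The later papers of Davies \cite{Dav2} and Wan \cite{Wan} also work with the modified spectral sequence.

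Two observations make this machinery unnecessary. First, there is a three-cell complex $X$ for which $\tmf\wedge X$ is even and torsion-free, so $\jj\wedge X$ has no homotopy in large even degrees. This handles the stems congruent to $3$ modulo $4$, including the products that vanish in $\tmf$. Second, in the relevant even stems the image of an element depends only on an extension of comodules. The question then becomes whether a mod $3$ lift of its class on the $2$-line is nonzero over the supersingular elliptic curve, and this can be read off from \cite{MRW}. One calculation treats $\be_{2+9t}$, $\be_{5+9t}$ and nondetection together.

The second argument is modelled on Adams' $e$-invariant \cite{Adams}. It is close in spirit to Laures' $f$-invariant \cite{Laures} and to Behrens' congruences \cite{Beh09}. Computing images of $\be$-elements in $\tmf$ from their lifts to Moore spectra is the method of \cite[\S6]{BS}. The complex $X$ is used in \cite{Beh06,Mathew}.

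\subsection*{Main results}

Write $\nu$ for the $3$-adic valuation. Put $\ell_0=1$ and $\ell_r=4\cdot3^{r-1}-1$ for $r\geq1$, and let
\[
\EE=\{16\cdot3^{r-1}(3s-1)+2 : r\geq2,\ s\geq2,\ 3\nmid s\}=\{242,530,674,722,962,\dots\}.
\]
These are the stems of the classes $\be_{s3^r/\ell_r}$, and each is congruent to $2$ or $98$ modulo $144$. Consider the following elements of $\pi_*\Sph$, where $a\geq1$, $t\geq0$, $0\leq i,j\leq1$ and $0\leq k\leq3$. The family $x_{81}^{(t)}$ is recalled in \S\ref{ssec:x81}.
\begin{gather}
\al_{a/\nu(a)+1},\label{fam1}\\
\be_1^k\be_{1+9t},\quad \al_1\be_{1+9t},\quad [\al_1\be_{3+9t/3}],\quad \be_1^k\be_{6+9t/3},\quad \al_1\be_{6+9t/3},\quad [\al_1\be_{7+9t}],\label{fam2}\\
\al_1\be_1\be_{1+9t},\quad \be_1[\al_1\be_{3+9t/3}],\quad \al_1\be_1\be_{6+9t/3},\quad \be_1[\al_1\be_{7+9t}],\label{fam3}\\
\al_1^i\be_1^j\be_{2+9t},\quad \be_{6/3}\be_{2+9t},\quad \be_1^j\be_{5+9t},\quad \be_{6/3}\be_{5+9t},\quad \be_1^kx_{81}^{(t)},\quad \be_{6/3}x_{81}^{(t)}.\label{fam4}
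\end{gather}

\begin{theoremalph}\label{thmA}
The image of $\al_{a/\nu(a)+1}$ in $\pi_*\jj$ has order $3^{\nu(a)+1}$, and the image of each element of \eqref{fam2}--\eqref{fam4} has order $3$. Let $n\geq1$ with $n\not\equiv9\pmod{144}$.
\begin{enumerate}
\item[(a)] If $n\notin\EE$, the image of $\pi_n\Sph\to\pi_n\jj$ is the direct sum of the cyclic groups generated by the listed elements of stem $n$.
\item[(b)] If $n=16\cdot3^{r-1}(3s-1)+2\in\EE$, then $\pi_n\jj\cong\F_3$. An element of $\pi_n\Sph$ has nonzero image if and only if its class on the $2$-line has nonzero coefficient on $\be_{s3^r/\ell_r}$.
\end{enumerate}
\end{theoremalph}

The statement of \cite[Th.A]{CD} is the above, with (b) replaced by the assertion that the image is zero for $n\in\EE$. The stems $9+144s$ are excluded there too. Wan \cite{Wan} has since shown, using machine computations of $\Ext$, that the Hurewicz map is onto in those stems.

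\begin{theoremalph}\label{thmB}
Let each of $y_1,\dots,y_4$ be any element of the form $\be_{1+9s}$ or $\be_{6+9s/3}$. Let $z$ be any element of the form $[\al_1\be_{3+9s/3}]$ or $[\al_1\be_{7+9s}]$, and let $t\geq0$. The following products are nonzero in $\pi_*\Sph$:
\begin{gather}
y_1y_2y_3y_4,\qquad \al_1z,\qquad \al_1y_1y_2,\qquad y_1z,\label{prod1}\\
\al_1y_1\be_{2+9t},\qquad y_1\be_{5+9t},\qquad \al_1x_{81}^{(t)},\qquad y_1y_2y_3x_{81}^{(t)},\label{prod2}\\
y_1y_2\be_{5+9t},\qquad y_1y_2\be_{2+9t}.\label{prod3}
\end{gather}
\end{theoremalph}

This contains \cite[Th.B]{CD}. Further cases of \eqref{prod3} are due to Shimomura \cite{Shi} and Davies \cite[Th.C]{Dav2}. Our proof of \eqref{prod3}, unlike the one in \cite{CD}, uses no nondetection statement.

\subsection*{Outline}

In \S\ref{sec:j} we list the classical inputs and smash with $X$. In \S\ref{sec:detect} we prove Theorem~\ref{thmA} and discuss $\EE$. In \S\ref{sec:products} we prove Theorem~\ref{thmB}. No result of \cite{CD} is used.

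\subsection*{Notation}

The sphere $\Sph$ is $3$-local and $\tmf$ is $3$-complete; completing $\Sph$ would not change its positive stems. For a $\BP_*\BP$-comodule $P$, put
\[
\Ext^{s,t}(P)=\Ext^{s,t}_{\BP_*\BP}(\BP_*,P),\qquad H^{s,t}(P)=\Ext^{s,t}(\BP_*\tmf\otimes_{\BP_*}P).
\]
We omit $P$ when $P=\BP_*$, and write $\delta$ for algebraic connecting maps. The first chromatic comodules are $N^1=\BP_*/3^\infty$, $M^1=v_1^{-1}N^1$ and $N^2=M^1/N^1$. The cofibre of $\Sph\to\Sph_\Q$ is $N$, so $\BP_*N=N^1$. We use the geometric boundary theorem \cite[Th.2.3.4]{Rav} to identify $\delta$ with the boundary $N\to\Sigma\Sph$.

\section{The spectrum $\jj$ and a three-cell complex}\label{sec:j}

\subsection{Recollections}

We use the following facts about $\tmf$. For (T1)--(T3) see \cite[\S\S5--6]{Bauer} and \cite{Mathew}.

\begin{enumerate}
\item[(T1)] The ring $\BP_*\tmf$ is even, and $3,v_1$ is a regular sequence on it. For $I=0$, $(3)$ or $(3,v_1)$, the ring $H^{*,*}(\BP_*/I)$ is the cohomology of the reduction modulo $I$ of the Hopf algebroid
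\[
A=\Z_3[a_2,a_4],\qquad \Gamma=A[\rho]/(\rho^3+a_2\rho^2+a_4\rho),
\]
where $|a_i|=2i$, $\eta_R(a_2)=a_2+3\rho$ and $\eta_R(a_4)=a_4+2a_2\rho+3\rho^2$. The elements $v_1$ and $t_1$ map to unit multiples of $a_2$ and $\rho$. Modulo $(3,a_2)$ we have $v_2\equiv\pm a_4^2$, $\Delta\equiv-a_4^3$ and $c_4\equiv c_6\equiv0$.

\item[(T2)] The group $H^{0,2k}$ is the group $\MF_k\subset A$ of modular forms of weight $k$; these are polynomials in $c_4,c_6,\Delta$. In positive filtration, $H^{*,*}$ is killed by $c_4$ and $c_6$ and agrees with $\F_3[\Delta,\al,\be]/(\al^2)$. Here $\al\in H^{1,4}$ and $\be\in H^{2,12}$ are the images of $\al_1$ and $\be_1$.

\item[(T3)] Modulo torsion, $\pi_*\tmf$ embeds in $\MF_*$, with equality in degrees other than $24$ and $48$ modulo $72$. The torsion is free over $\F_3[\Delta^3]$ on
\[
\al,\ \be,\ \al\be,\ \be^2,\ b,\ \be^3,\ \be b,\ \be^4\qquad\text{in degrees}\qquad 3,\ 10,\ 13,\ 20,\ 27,\ 30,\ 37,\ 40.
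\]
The class $b$ is detected by $\al\Delta$, and $\al b=\pm\be^3$.

\item[(T4)] There is a complex $X=S^0\cup e^4\cup e^8$, with consecutive cells attached by $\pm\al_1$, such that $E=\tmf\wedge X$ is equivalent as a $\tmf$-module to the complex orientable ring $\tmf_1(2)$. We have $\pi_*E=A$, and the bottom cell gives the unit \cite[\S4]{Mathew}.

\item[(T5)] The Adams operation $\psi=\psi^2$ is an $\mathbf{E}_\infty$-endomorphism of $\tmf$. It is the identity on torsion classes, and multiplication by $2^k$ on $\pi_{2k}\tmf$ modulo torsion \cite{Dav1}.
\end{enumerate}

We use the following facts about the sphere.

\begin{enumerate}
\item[(S1)] The group $\Ext^{s,t}$ vanishes unless $4\mid t$. The group $\Ext^{1,4a}$ is cyclic of order $3^{\nu(a)+1}$, and $\delta(v_1^a/3)$ has order $3$ in it. It is the isomorphic image of the subgroup of $\pi_{4a-1}\Sph$ generated by $\al_{a/\nu(a)+1}$ \cite[Th.2.2]{MRW}, \cite[Th.5.3.7]{Rav}.

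\item[(S2)] There are elements $u_r\in v_2^{-1}\BP_*$, congruent to $v_2^{3^r}$ modulo $(3,v_1)$, such that modulo $(3,v_1^{\ell_r+1})$
\[
\eta_R(u_r)-u_r\equiv
\begin{cases}
v_1t_1^3 & r=0,\\
v_1^3v_2^2t_1 & r=1,\\
2v_1^{\ell_r}v_2^{2\cdot3^{r-1}}t_1 & r\geq2.
\end{cases}
\]
Suppose that $r\geq0$, $s\geq1$, $3\nmid s$, $1\leq j\leq\ell_r$, and that $j\leq3^r$ if $s=1$. Then $u_r^s/v_1^j$ is a primitive element of $\BP_*/(3,v_1^\infty)$. If $3\nmid t$, then $\Ext^{2,t}$ is an $\F_3$-vector space with basis those $\be_{s3^r/j}=\delta\delta(u_r^s/3v_1^j)$ for which $t=16s3^r-4j$ \cite[Th.2.6, Pr.5.4]{MRW}. (The generators of higher order lie in degrees divisible by $3$.)

\item[(S3)] The classes $\be_{2+9t}$ and $\be_{5+9t}$ are permanent cycles \cite{BP}, and the same symbols denote any elements they detect. The elements
\[
\be_{1+9t},\qquad \be_{6+9t/3},\qquad [\al_1\be_{3+9t/3}],\qquad [\al_1\be_{7+9t}]
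\]
exist, and up to sign they map to $\be\Delta^{6t}$, $\be\Delta^{6t+3}$, $\be b\Delta^{6t}$ and $\be b\Delta^{6t+3}$ in $\pi_*\tmf$ \cite[Th.6.5]{BS}.
\end{enumerate}

\subsection{The homotopy groups of $\jj$}

\begin{mydef}[{\cite[Df.2.2]{CD}}]
Let $J$ be the equaliser of $\psi$ and the identity on $\tmf$, with unit $h\colon\Sph\to J$. Then $\jj$ is the pullback of $\tau_{\geq0}J\to\tau_{\leq21}\tau_{\geq0}J\gets\tau_{\leq21}\Sph$.
\end{mydef}

Thus $\pi_n\jj=\pi_n\Sph$ for $n\leq21$, and $\pi_n\jj=\pi_nJ$ for $n\geq22$. We work with $J$ from now on. It sits in a fibre sequence of $J$-modules
\[
\Sigma^{-1}\tmf\xrightarrow{\ \partial\ }J\longrightarrow\tmf\xrightarrow{\psi-1}\tmf.
\]
In particular $x\cdot\partial(w)=\pm\partial(xw)$ for $x\in\pi_*J$, and $J$ is rationally concentrated in degrees $0$ and $-1$.

\begin{lemma}\label{lem:groups}
The map $\partial$ is injective on torsion classes. For $n>0$ with $n\not\equiv3\pmod4$, the group $\pi_nJ$ is zero except in the following two cases, where it is $\F_3$.
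\begin{enumerate}
\item[(i)] If $n\equiv10,13,20,30,37,40\pmod{72}$, it maps isomorphically to the torsion of $\pi_n\tmf$.
\item[(ii)] If $n\equiv2,9,12,26,29,36\pmod{72}$, it is $\partial(\pi_{n+1}\tmf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In positive degrees, $\psi-1$ is zero on torsion and injective modulo torsion. So its kernel is the torsion, and its image contains no nonzero torsion class. The group $\pi_{n+1}\tmf$ is torsion unless $4\mid n+1$. Now apply (T3).
\end{proof}

\subsection{Smashing with $X$}

Let $Y=X/S^0$, with boundary map $\kappa\colon Y\to S^1$. The two cells of $Y$ give an exact sequence
\begin{equation}\label{eq:Y}
\pi_{n-6}J\xrightarrow{\al_1}\pi_{n-3}J\longrightarrow\pi_{n+1}(J\wedge Y)\longrightarrow\pi_{n-7}J\xrightarrow{\al_1}\pi_{n-4}J.
\end{equation}

\begin{lemma}\label{lem:X}
For $n>8$, the map $\kappa\colon\pi_{n+1}(J\wedge Y)\to\pi_nJ$ is injective if $n$ is odd and surjective if $n$ is even.
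\end{lemma}

\begin{proof}
It suffices to show that $\pi_{2k}(J\wedge X)=0$ for $k>4$. As $\pi_*E$ is even, this group is the kernel of $\psi\wedge X-1$ on the torsion-free group $\pi_{2k}E$. Rationally $X$ is a sum of spheres, so the eigenvalues of $\psi\wedge X$ are among $2^k$, $2^{k-2}$ and $2^{k-4}$. None of these is $1$.
\end{proof}

\begin{prop}\label{prop:products}
Let $y,z\in\pi_*J$ be nonzero.
\begin{enumerate}
\item[(i)] If $|y|\equiv20\pmod{72}$, then $\al_1y\neq0$.
\item[(ii)] If $|y|\equiv10$ and $|z|\equiv37\pmod{72}$, then $yz\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $n=|y|+3$ in \eqref{eq:Y}. Since $\pi_{n-6}J=0$, the class $y$ on the bottom cell is nonzero in $\pi_{n+1}(J\wedge Y)$. The injective map $\kappa$ sends it to $\pm\al_1y$.

(ii) By Lemma~\ref{lem:X} we can write $y=\kappa(\tilde y)$. The image of $\tilde y$ in $\tmf\wedge Y$ is nonzero, because that of $y$ in $\tmf$ is. Since $\pi_{|y|-3}\tmf=0$, this image projects nontrivially to the top cell, and so projects to $\pm\al\Delta^{3m}$ for some $m$. The class $z$ maps to some $\pm\be b\Delta^{3m'}$. Hence $\tilde yz$ projects to $\pm\be^4\Delta^{3(m+m')}\neq0$. As $|yz|$ is odd, $yz=\pm\kappa(\tilde yz)$ is nonzero.
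\end{proof}

Write $K_n$ for the kernel of $\pi_nJ\to\pi_n(J\wedge X)$, which is the image of $\kappa$.

\begin{prop}\label{prop:K}
Let $n\equiv3\pmod4$ and $n\geq23$. Then $K_n$ has order at most $3$, and it is zero unless $n\equiv19,23,39,47\pmod{72}$.
\end{prop}

\begin{proof}
In positive degrees divisible by $4$, the group $\pi_*J$ is nonzero only in degrees $12,20,36,40$ modulo $72$. In degrees $12$ and $40$ the generators $\partial(\al\be\Delta^{3m})$ and $\be^4\Delta^{3m}$ are multiples of $\al_1$, the latter because $\al\be b=\pm\be^4$. In degrees $20$ and $36$ multiplication by $\al_1$ is injective, by Proposition~\ref{prop:products}(i) and because $\al_1\partial(\be b\Delta^{3m})=\pm\partial(\be^4\Delta^{3m})$. So \eqref{eq:Y} leaves at most one copy of $\F_3$ in $\pi_{n+1}(J\wedge Y)$, and only when $n-3\equiv20,36$ or $n-7\equiv12,40$.
\end{proof}

\section{Detection and nondetection}\label{sec:detect}

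\subsection{The $1$-line}

\begin{prop}\label{prop:one}
Let $n=4a-1\geq23$ and $x\in\pi_n\Sph$. Then $h(x)\in K_n$ if and only if $x$ has Adams--Novikov filtration at least $2$.
\end{prop}

\begin{proof}
The spectra $\Sph$ and $J\wedge X$ are rationally trivial in degrees $n$ and $n+1$. So $x$ lifts uniquely to $\tilde x\in\pi_{n+1}N$, and $h(x)\in K_n$ exactly when $\tilde x$ vanishes in $\pi_{n+1}(J\wedge X\wedge N)$. Since $\pi_{n+2}(E\wedge N)=0$, this group injects into $\pi_{n+1}(E\wedge N)\subset A/3^\infty$.

The unit of $E$ factors through $\BP$. The image of $\tilde x$ in $\BP_{n+1}N$ is the class of $x$ in the cyclic group $\Ext^{0,4a}(N^1)\cong\Ext^{1,4a}$. This cyclic group injects into $A/3^\infty$, because its element $v_1^a/3$ of order $3$ maps to $\pm a_2^a/3\neq0$.
\end{proof}

\subsection{The $2$-line}\label{ssec:two}

In this subsection $n\equiv2,26\pmod{72}$ and $n\geq26$. Write $n+2=2k=24m+4$. By (T2) we have $H^{1,2k}=\F_3\{\al\Delta^m\}$ and $H^{2,2k}=0$. In particular there is an exact sequence
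\begin{equation}\label{eq:H0N}
0\to\MF_k\otimes\Q/\Z\to H^{0,2k}(N^1)\xrightarrow{\ \delta\ }\F_3\{\al\Delta^m\}\to0.
\end{equation}
A class $\xi\in\Ext^{2,2k}\cong\Ext^{1,2k}(N^1)$ classifies an extension of comodules
\[
0\to N^1\to P_\xi\to\Sigma^{2k}\BP_*\to0.
\]
This splits over $\BP_*$, and $H^{1,2k}(N^1)\cong H^{2,2k}=0$. We therefore obtain an exact sequence
\begin{equation}\label{eq:ext}
0\to H^{0,2k}(N^1)\to H^{0,2k}(P_\xi)\to\Z_3\to0,
\end{equation}
on which $\psi$ acts through $\BP_*\tmf$.

\begin{mydef}
The class $\xi$ is \emph{$\psi$-split} if $1\in\Z_3$ has a $\psi$-fixed preimage in \eqref{eq:ext}.
\end{mydef}

\begin{prop}\label{prop:e}
Let $x\in\pi_n\Sph$, and let $\xi\in\Ext^{2,2k}$ be its class on the $2$-line (zero if $x$ has higher filtration). Then $h(x)=0$ if and only if $\xi$ is $\psi$-split.
\end{prop}

\begin{proof}
Let $C$ be the cofibre of the unique lift $\tilde x\colon S^{n+1}\to N$ of $x$, so that $\BP_*C\cong P_\xi$. As $\pi_{n+1}(J\wedge N)\cong\pi_nJ$, we have $h(x)=0$ exactly when $1\in\pi_0J$ lifts to $\pi_{2k}(J\wedge C)$. Since $\pi_0J\to\pi_0\tmf$ is an isomorphism, this happens exactly when $1\in\pi_0\tmf$ has a $\psi$-fixed lift to $\pi_{2k}(\tmf\wedge C)$.

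By (T3), the groups $\pi_1\tmf$ and $\pi_{2k-1}(\tmf\wedge N)$ vanish, so there are exact sequences
\begin{gather*}
0\to\pi_{2k}\tmf\otimes\Q/\Z\to\pi_{2k}(\tmf\wedge N)\to\pi_{2k-1}\tmf\to0,\\
0\to\pi_{2k}(\tmf\wedge N)\to\pi_{2k}(\tmf\wedge C)\to\pi_0\tmf\to0.
\end{gather*}
The $\BP$-Hurewicz map sends these $\psi$-equivariantly to \eqref{eq:H0N} and \eqref{eq:ext}. Again by (T3), $\pi_{2k}\tmf=\MF_k$ and $\pi_{2k-1}\tmf=H^{1,2k}$. By the five lemma the map is an isomorphism on the first sequence, and hence on the second.
\end{proof}

What remains is algebra.

\begin{lemma}\label{lem:weight}
The operation $\psi$ acts on $H^{0,2k}(M^1)$ as multiplication by $2^k$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the multiplicative Adams operation on $\BP$ which is $2^w$ on $\pi_{2w}\BP$ \cite{Araki}. It acts on every comodule and fixes primitive elements. The torsion-free ring $\BP_*\tmf$ embeds in $\BP_*\otimes\pi_*\tmf\otimes\Q$, so $\Psi\psi$ is multiplication by $2^w$ on $\BP_{2w}\tmf$. The same then holds on $v_1^{-1}\BP_*\tmf/3^\infty$. On primitives, $\Psi\psi=\psi$.
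\end{proof}

Since $3\nmid2k$, (S2) gives a basis of $\Ext^{2,2k}$. Call a basis element $\be_{s3^r/j}$ \emph{extremal} if $j=\ell_r$. The extremal elements lie in the following stems.
\begin{itemize}
\item For $r=0$, the stem is $16s-6$, which is $10$ modulo $16$.
\item For $r=1$, the internal degree is divisible by $3$, so this case does not arise.
\item For $r\geq2$, we must have $s\geq2$. The stem is $16\cdot3^{r-1}(3s-1)+2\in\EE$, which is $2$ modulo $16$ and determines $r$ and $s$.
\end{itemize}
So $\Ext^{2,2k}$ contains at most one extremal element.

\begin{prop}\label{prop:alg}
A class $\xi\in\Ext^{2,2k}$ fails to be $\psi$-split if and only if it has a nonzero coefficient on an extremal element.
\end{prop}

\begin{proof}
Write $\xi=\delta\delta(y/3)$, where $y\in\BP_*/(3,v_1^\infty)$ is the corresponding combination of the $u_r^s/v_1^j$. Then $P_\xi$ is the pullback of $M^1\to N^2$ along $y/3$. By the regularity in (T1), the chromatic short exact sequences stay exact after tensoring with $\BP_*\tmf$. Hence the preimages of $1$ in \eqref{eq:ext} correspond $\psi$-equivariantly to the lifts $w\in H^{0,2k}(M^1)$ of the image of $y/3$ in $H^{0,2k}(N^2)$.

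Since $k$ is even and prime to $3$, the integer $2^k-1$ is $3$ times a $3$-adic unit. By Lemma~\ref{lem:weight}, such a lift $w$ is fixed by $\psi$ exactly when $3w=0$, that is, when it lies in $H^{0,2k}(v_1^{-1}\BP_*/3)$. Therefore
\begin{equation}\label{eq:criterion}
\xi\text{ is $\psi$-split}\iff\delta y\in\Ext^{1,2k}(\BP_*/3)\text{ maps to zero in }H^{1,2k}(\BP_*/3).
\end{equation}

As $H^{2,2k}=0$, the last group is $\F_3\{\al\Delta^m\}$. Now reduce $(A,\Gamma)$ modulo $(3,a_2)$ and invert $a_4$. The two units of the resulting Hopf algebroid agree, so it has no nonzero $1$-coboundaries, and every cocycle $a_4^e\rho$ is nonzero in cohomology. The class $\al\Delta^m$ becomes $\pm a_4^{3m}\rho$, so the vanishing in \eqref{eq:criterion} can be tested there.

By (S2), modulo $(3,v_1)$ the cocycle $\delta(u_r^s/v_1^j)$ is zero if $j<\ell_r$. If $j=\ell_r$, it is a unit multiple of $v_2^et_1$ or $v_2^et_1^3$ for some $e$. These map to $\pm a_4^{2e}\rho$ and $\pm a_4^{2e}\rho^3=\mp a_4^{2e+1}\rho$, both of which are nonzero.
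\end{proof}

\begin{cor}\label{cor:two}
For $t\geq0$ we have $h(\be_{2+9t})=\pm\partial(b\Delta^{6t})$ and $h(\be_{5+9t})=\pm\partial(\al\Delta^{6t+3})$. If $n\equiv2,98\pmod{144}$, $n\geq26$ and $n\notin\EE$, then $h(\pi_n\Sph)=0$. For $n\in\EE$, Theorem~\ref{thmA}(b) holds.
\end{cor}

\begin{proof}
The elements $\be_{2+9t}$ and $\be_{5+9t}$ are extremal with $r=0$, and lie in stems $26+144t$ and $74+144t$. A stem congruent to $2$ or $98$ modulo $144$ is $2$ modulo $16$, so it contains an extremal element exactly when it lies in $\EE$. Now apply Propositions~\ref{prop:e} and~\ref{prop:alg} and Lemma~\ref{lem:groups}.
\end{proof}

\subsection{The family $x_{81}^{(t)}$}\label{ssec:x81}

We recall the definition from \cite{CD}. Put $R=\Sph/(3,v_1^4)$. Write $q\colon\Sph\to\Sph/3$ for the bottom cell, and $\partial_0\colon\Sph/3\to S^1$ and $\partial_1\colon R\to\Sigma^{17}\Sph/3$ for the boundary maps. By \cite[Tab.A3.4]{Rav}, there is an element $x_{81}=x_{81}^{(0)}\in\langle\al_1,\al_1,\be_5\rangle$ of order $3$, and $\pi_{97}\Sph=\pi_{98}\Sph=0$. Hence $x_{81}=\partial_0\partial_1z$ for some $z\in\pi_{99}R$. For $t\geq1$, let $v\colon\Sigma^{144t}R\to R$ induce $\pm v_2^{9t}$ on $\BP$-homology \cite[Cor.4.7]{BS}, and set
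\[
x_{81}^{(t)}=\partial_0\partial_1vz.
\]

The shuffle in the next proof is taken from \cite{CD}, as is the idea of replacing $v$ by a modular form.

\begin{prop}\label{prop:x81}
For all $t\geq0$ and all choices of $z$ and $v$, we have $h(x_{81}^{(t)})=\pm\partial(\be\Delta^{6t+3})$.
\end{prop}

\begin{proof}
Toda's relation $\langle\al_1,\al_1,\al_1\rangle=\pm\be_1$ gives $\al_1x_{81}=\pm\be_1\be_5$. By Corollary~\ref{cor:two} this maps to $\pm\partial(\al\be\Delta^3)\neq0$. So $h(x_{81})$ generates $\pi_{81}J$, which settles the case $t=0$. Now let $d=144t>0$. By (T3), $\pi_*\tmf$ vanishes in degrees $d-1$, $d-17$ and $d-18$.

\emph{Step 1: there is a map $e\colon\Sigma^{d-1}\Sph/3\to J$ with $h\partial_0\partial_1v=e\partial_1$.} The obstruction is the restriction of the left side to $\Sph/3\subset R$. By the self-duality of $\Sph/3$, it is an element in the kernel of
\[
v_1^4\colon\pi_{d-17}(J/3)\to\pi_{d-1}(J/3).
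\]
The vanishing above, together with $\psi\equiv1$ on $\MF_*/3$, shows that $\partial$ identifies this map with $v_1^4\colon\MF_{d/2-8}/3\to\MF_{d/2}/3$. Both groups embed in $\pi_*(E/3)=\F_3[a_2,a_4]$, where the map is multiplication by $a_2^4$. So the kernel is zero.

\emph{Step 2: the image of $e$ in $\tmf$-cohomology.} Since $\pi_{d-1}\tmf=0$, this image is $f\partial_0$ for some $f\in\pi_d\tmf$. The module $E^*R$ is free over $A/(3,a_2^4)$ on $\partial_0\partial_1$, and $v$ acts on it by $\pm v_2^{9t}$. Thus $f$ is nonzero modulo $(3,a_2)$. By (T1), $f\equiv\pm\Delta^{6t}$ modulo $(3,c_4,c_6)$, and hence $f\cdot\be\Delta^3=\pm\be\Delta^{6t+3}$.

\emph{Step 3: evaluation.} As $\pi_{81}\tmf=0$, the map $\pi_{82}J\to\pi_{82}(\tmf/3)$ is onto. So we can write
\[
h(\partial_1z)=q(u)+\partial(w),\qquad u\in\pi_{82}J,\quad w\in\pi_{83}(\tmf/3).
\]
Applying $\partial_0$ and using the case $t=0$ gives $\partial_0w=\pm\be\Delta^3$. Applying the $J$-linear extension of $e$ instead gives
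\[
h(x_{81}^{(t)})=\pm u\cdot(eq)\pm\partial(f\cdot\partial_0w).
\]
The class $eq$ is killed by $3$. It lies in $\pi_{d-1}J=\MF_{d/2}/(2^{d/2}-1)$, which is free over $\Z/3^{3+\nu(t)}$, so it is divisible by $3$. Since $3u=0$, the first term vanishes. The second is $\pm\partial(\be\Delta^{6t+3})$ by Step 2.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

For $1\leq n\leq21$ we have $\pi_n\jj=\pi_n\Sph$. These groups are generated by the $\al$-family together with $\be_1$, $\al_1\be_1$ and $\be_1^2$ \cite[Tab.A3.4]{Rav}, in agreement with the list.

Now let $n\geq22$. Put $G_n=K_n$ if $n\equiv3\pmod4$, and $G_n=\pi_nJ$ otherwise. By (S1) and Proposition~\ref{prop:one}, $h(\pi_n\Sph)$ is the direct sum of a subgroup of $G_n$ and, when $n=4a-1$, an isomorphic copy of the cyclic group generated by $\al_{a/\nu(a)+1}$. By Lemma~\ref{lem:groups} and Proposition~\ref{prop:K}, $G_n$ has order at most $3$, and it vanishes unless $n=72m+c$ with $c$ in the following table.

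\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
$c$ & nonzero class & $m$ even & $m$ odd\\
\midrule
$10,20,30,40$ & lift of $\be^{k+1}\Delta^{3m}$ & $\be_1^k\be_{1+9t}$ & $\be_1^k\be_{6+9t/3}$\\
$13$ & lift of $\al\be\Delta^{3m}$ & $\al_1\be_{1+9t}$ & $\al_1\be_{6+9t/3}$\\
$37$ & lift of $\be b\Delta^{3m}$ & $[\al_1\be_{3+9t/3}]$ & $[\al_1\be_{7+9t}]$\\
\midrule
$23$ & Proposition~\ref{prop:products}(i) & $\al_1\be_1\be_{1+9t}$ & $\al_1\be_1\be_{6+9t/3}$\\
$47$ & Proposition~\ref{prop:products}(ii) & $\be_1[\al_1\be_{3+9t/3}]$ & $\be_1[\al_1\be_{7+9t}]$\\
\midrule
$2$ & $\partial(\al\Delta^{3m})$ & Corollary~\ref{cor:two} & $\be_{5+9t}$\\
$9$ & $\partial(\be\Delta^{3m})$ & excluded & $x_{81}^{(t)}$\\
$12$ & $\partial(\al\be\Delta^{3m})$ & $\be_{6/3}\be_{5+9t}$ & $\be_1\be_{5+9t}$\\
$19$ & $\partial(\be^2\Delta^{3m})$ & $\be_{6/3}x_{81}^{(t)}$ & $\be_1x_{81}^{(t)}$\\
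$26$ & $\partial(b\Delta^{3m})$ & $\be_{2+9t}$ & Corollary~\ref{cor:two}\\
$29$ & $\partial(\be^3\Delta^{3m})$ & $\al_1\be_{2+9t}$ & $\be_1^2x_{81}^{(t)}$\\
$36$ & $\partial(\be b\Delta^{3m})$ & $\be_1\be_{2+9t}$ & $\be_{6/3}\be_{2+9t}$\\
$39$ & $\partial(\be^4\Delta^{3m})$ & $\al_1\be_1\be_{2+9t}$ & $\be_1^3x_{81}^{(t)}$\\
\bottomrule
\end{tabular}
\end{center}

The elements in the last two columns are exactly those of \eqref{fam2}--\eqref{fam4}. Each has nonzero image in $\pi_*J$. In the first block this is (S3), and in the second it is Proposition~\ref{prop:products}. In the third it follows from Corollary~\ref{cor:two}, Proposition~\ref{prop:x81}, the formula $x\cdot\partial(w)=\pm\partial(xw)$ and the relation $\al b=\pm\be^3$.

The entries in stems congruent to $3$ modulo $4$ are products, so they have filtration at least $2$ and land in $K_n$. Thus every entry generates its group $G_n$. The remaining stems are those congruent to $9$ modulo $144$, which are excluded, and those congruent to $2$ or $98$, which are covered by Corollary~\ref{cor:two}.\qed

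\subsection{The exceptional stems}\label{ssec:exceptional}

By Theorem~\ref{thmA}(b), the assertion of \cite[Th.A]{CD} in a stem of $\EE$ holds if and only if no permanent cycle involves $\be_{s3^r/\ell_r}$. Nothing in this subsection is used elsewhere.

\begin{remark}[The original argument]
The proof of \cite[Pr.3.34]{CD} argues that the mod $3$ lift of each $\be_{s3^r/j}$ in these stems, with $s\geq3$, has zero image over $\jj$, and then reduces to this case. The image over $\tmf$ would then be zero too. However, the proof of Proposition~\ref{prop:alg} shows that $\delta(u_2^4/v_1^{11})$, which lifts $\be_{36/11}$, maps to $\pm\al\Delta^{22}\neq0$.

The step that fails is \cite[Cor.3.21]{CD}. It passes from a congruence modulo $(3,v_1^4)$ to a congruence of $s$th powers modulo $(3,v_1^{4s})$. In general one only obtains a congruence modulo $(3,v_1^{4\cdot3^{\nu(s)}})$.
\end{remark}

\begin{remark}[Comparison with the $\mathrm{K}(2)$-local Moore spectrum]
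The work of Henn--Karamanov--Mahowald gives an independent check. For $m=2\cdot3^{r-2}(3s-1)$ with $r\geq2$ and $3\nmid s$, they find a class on the $1$-line for $L_{\mathrm{K}(2)}\Sph/3$ which restricts to $\al\Delta^m$ and has $v_1$-order exactly $\ell_r$ \cite[Th.1.6]{HKM}. These classes are permanent cycles \cite[Th.1.8]{HKM}. We therefore do not expect a $\mathrm{K}(2)$-local argument to supply the missing differentials.
\end{remark}

By (S2), the group $\Ext^{2,244}$ is generated by $\be_{18/11}$. So the first case that we leave open is the following, and a positive answer would contradict \cite[Th.A]{CD}.

\begin{question}
Is $\be_{18/11}$ a permanent cycle in the ANSS for the sphere at the prime $3$?
\end{question}

\section{Nonzero products in the stable stems}\label{sec:products}

The products \eqref{prod3} vanish in $\pi_*J$, but the extension \eqref{eq:ext} still detects them on the $E_2$-page. We keep the notation of \S\ref{ssec:two}.

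\begin{prop}\label{prop:six}
Suppose that $\xi\in\Ext^{2,2k}$ is not $\psi$-split, and that $g\in\Ext^{4,*}$ maps to $\pm\be^2\Delta^l$ in $H^{4,*}$. Then $g\xi\neq0$ in $\Ext^{6,*}$.
\end{prop}

\begin{proof}
Choose a preimage $u\in H^{0,2k}(P_\xi)$ of $1$, and put $a=(\psi-1)u\in H^{0,2k}(N^1)$. The map $\psi-1$ is onto on $\MF_k\otimes\Q/\Z$. If $a$ lay in this subgroup, we could correct $u$ to a $\psi$-fixed preimage. So $\delta a=\pm\al\Delta^m$ by \eqref{eq:H0N}. Moreover, $u$ splits the long exact sequence of $P_\xi$, giving
\[
H^{4,*}(P_\xi)=H^{4,*}(N^1)\oplus H^{4,*}\cdot u.
\]
The first summand is isomorphic to $H^{5,*}$, and $\psi$ acts trivially on it, since $\psi$ fixes $\al$ and $\be$ and $\psi\Delta=2^{12}\Delta$.

If $g\xi=0$, then $g$ lifts to $\Ext^{4,*}(P_\xi)$. The image of this lift in $H^{4,*}(P_\xi)$ is fixed by $\psi$, as it comes from the sphere. It has the form $c+gu$ with $c\in H^{4,*}(N^1)$. Applying $\psi-1$ gives $ga=0$. This is impossible, because $\delta(ga)=\pm\al\be^2\Delta^{l+m}\neq0$.
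\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Up to sign and powers of $\Delta^3$, each $y_i$ maps to $\be$ in $\pi_*\tmf$, and $z$ maps to $\be b$. So $y_1y_2y_3y_4$ and $\al_1z$ both map to $\be^4$. The products $\al_1y_1y_2$ and $y_1z$ are nonzero in $\pi_*J$ by Proposition~\ref{prop:products}. This proves \eqref{prod1}.

By Corollary~\ref{cor:two} and Proposition~\ref{prop:x81}, the products \eqref{prod2} map to $\partial(\be^4)$, $\partial(\al\be)$, $\partial(\al\be)$ and $\partial(\be^4)$ respectively, again up to sign and powers of $\Delta^3$. These classes are nonzero by Lemma~\ref{lem:groups}.

For \eqref{prod3}, let $g\in\Ext^{4,*}$ be the product of the classes detecting $y_1$ and $y_2$. Let $\xi$ be $\be_{5+9t}$ or $\be_{2+9t}$, which is not $\psi$-split by Proposition~\ref{prop:alg}. By Proposition~\ref{prop:six}, $g\xi$ is a nonzero permanent cycle in filtration $6$. By sparseness it could only be hit by a $d_5$ from the $1$-line, and the $1$-line consists of permanent cycles by (S1). So $g\xi$ is nonzero on the $E_\infty$-page, and it detects the product.
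\end{proof}

\begin{thebibliography}{MRW77}
\bibitem[Dav2]{Dav2} J.~M. Davies, sequel to \cite{CD} on products of $\beta$-elements at the prime $3$. Cited here as it is reported in \cite[\S4]{CD} and \cite{Wan}.
\end{thebibliography}

\end{document}
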